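# Triple corners and the topological charge of Koiter's singularity

Claude

*Autonomous unpublished manuscript*

**1.** Phenomenological plasticity uses two kinds of yield surface. Smooth surfaces, such as that of von Mises, have one normal at each point. In the singular theory of Koiter [1], several conditions $f_j(\sigma)\le 0$ bound the elastic domain, and the plastic strain rate is

$$\dot e=\sum_j\gamma_j\frac{\partial f_j}{\partial\sigma},\qquad \gamma_j\ge0,\quad \gamma_jf_j=0. \tag{1}$$

The slip theory [2], single crystals [3,4], the criteria of Tresca and Mohr–Coulomb, and their anisotropic critical-plane versions [5] share a more special form. Let $\mathbb S$ be the space of symmetric $3\times3$ matrices, with $\sigma:e=\operatorname{tr}(\sigma e)$, and let $E_5\subset\mathbb S$ be Ilyushin's space of deviators. A *mechanism* is a tensor $m=l\odot\nu=\frac12(l\otimes\nu+\nu\otimes l)$. It is the strain produced by a displacement jump $l$ across a plane with normal $\nu$. Let $\Lambda$ be the cone of all mechanisms. A *slip criterion* is an elastic domain

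$$K=\{\sigma\in\mathbb S:\ \sigma:m\le1\ \text{ for all } m\in\Gamma\},\qquad \Gamma\subset\Lambda\ \text{ compact}. \tag{2}$$

The resistance of each mechanism is absorbed into the length of $m$, so any anisotropy and any state of hardening are allowed. The mechanisms in $\Gamma$ with $\sigma:m=1$ are called *active* at $\sigma$. We treat two classes.

* **(a) Metals:** $\Gamma\subset E_5$, and $K\cap E_5$ is bounded.
* **(b) Frictional materials:** every nonzero recession direction of $K$ is negative definite. This includes all bounded $K$, and the Mohr–Coulomb criterion $\sigma_1-\gamma\sigma_3\le c$ with $0<\gamma<1$, $c>0$.

Much is known about corners in particular models. A crystal of class (a) has finite $\Gamma$, and hence has vertices with five independent active mechanisms [3,4]. Sanders [6] and Hill [7] showed how hardening produces a vertex at the loading point. Piccolroaz and Bigoni [8] characterized convexity for isotropic surfaces with corners. Bourdin, Marigo, Maurini and Zolesi [9] showed that isotropic criteria of Mohr's type have a normal in $\Lambda$ at every boundary point.

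For general $\Gamma$, some singular point must exist, because not every strain rate is a mechanism. This argument yields only two active mechanisms, since every deviator is a sum of two simple shears.

Trinh [10] proposed that Koiter's singularities are topological: the Pontryagin number $Q$ of an $SU(2)$ instanton should divide the yield surface into $Q$ sectors. That argument is heuristic, and it gives no rule connecting the gauge field with the yield function. Two problems remain. Which singularities are unavoidable? Which topological number counts them?

We solve both problems for the classes (a) and (b), with no assumption of symmetry or smoothness.

* Every slip criterion has a corner with **three** independent active mechanisms and a universal bound on its sharpness. Such corners occur under uniaxial strain rates along certain axes. These axes carry integer charges with sum **four** (Theorem 1).
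* The sum is the only restriction on the charges (Theorem 2).
* Three is optimal, even generically. For an open set of smooth resistances, four mechanisms are never active together. The sharpness constants are optimal as well (Theorem 3).
* The singular set always has codimension at most two in the yield surface, and this bound is attained (Theorem 4). The number of sectors is not a topological invariant.

To our knowledge these statements are new. The closest ideas are the index theory of acoustic axes in crystals [11] and Kazarian's formulas [12], which compute the Euler number of a circle bundle from special fibres of a generic function, such as fibres with three global minima. Our index is a version of the degree of convex-valued maps [13]. Standard convex analysis is taken from [14].

**2.** We first construct a line bundle and a section of it from the criterion itself.

*Optimal slip.* The dissipation is $H(e)=\sup_{\sigma\in K}\sigma:e$. By the bipolar theorem,

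$$\{H\le1\}=\operatorname{conv}(\Gamma\cup\{0\}).$$

So $H$ is finite exactly on the convex cone generated by $\Gamma$. For $e\neq0$ in this cone, call a positive measure $\mu$ on $\Gamma$ *optimal* if

$$\int m\,d\mu=e,\qquad \mu(\Gamma)=H(e). \tag{3}$$

This is Taylor's problem of least slip. A solution exists. Indeed, $e/H(e)$ is a convex combination of points of $\Gamma\cup\{0\}$, and $0$ has no weight in it because $H$ is sublinear and $H\le1$ on $\Gamma$.

Say that $\sigma\in K$ *carries* $e$ if $\sigma:e=H(e)$. In that case $\int(1-\sigma:m)\,d\mu=0$, so every optimal measure is supported on the mechanisms active at $\sigma$. Thus the active mechanisms generate the normal cone at $\sigma$, which is the rule (1). In particular, the normal at a smooth point of $\partial K$ lies in $\Lambda$.

For a unit vector $n$, consider the uniaxial strain rate

$$u(n)=n\otimes n-\beta\,(I-n\otimes n).$$

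In class (a) take $\beta=\frac12$. In class (b), use compactness to fix $\beta>0$ so small that $u(n):\delta<0$ for all $n$ and all nonzero recession directions $\delta$.

The recession cone of $K$ is polar to the cone generated by $\Gamma$. So in both classes $u(n)$ lies in the relative interior of the latter cone. Hence $H(u(n))$ is continuous in $n$, and some stress carries $u(n)$ [14, Theorems 10.1, 23.4, 23.5].

*Transverse components.* Choose a positively oriented orthonormal frame $(e_1,e_2,n)$. For $m\in\mathbb S$ put

$$y=\tfrac12(m_{11}+m_{22}),\qquad z=\tfrac12(m_{11}-m_{22})+i\,m_{12}.$$

For $v=e_1\cos\theta+e_2\sin\theta$ we have $v\cdot mv=y+\operatorname{Re}(ze^{-2i\theta})$. If $z\ne0$, call the line $\theta=\frac12\arg z$ in $n^\perp$ the *transverse axis* of $m$.

If $m=l\odot\nu$, the form $v\cdot mv=(v\cdot l)(v\cdot\nu)$ vanishes on some line of $n^\perp$. Therefore

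$$|z|\ge|y|\qquad\text{for } m\in\Lambda. \tag{4}$$

Rotating the frame through an angle $\alpha$ multiplies $z$ by $e^{-2i\alpha}$. Put $\Phi=z^2/|z|$, with $\Phi=0$ when $z=0$. Then $\Phi$ is continuous and takes values in the complex line bundle $L=(TS^2)^{\otimes4}$. Define

$$S(n)=\Big\{\int\Phi\,d\mu:\ \mu\text{ optimal for }u(n)\Big\}\subset L_n.$$

These sets are nonempty, convex and uniformly bounded. Their graph is closed, because weak limits of optimal measures are optimal by the continuity of $H(u(n))$.

Call $n$ *balanced* if $0\in S(n)$. The balanced vectors form a compact set $Z=-Z$.

*The corner at a balanced axis.* Let $n\in Z$, let $\sigma$ carry $u(n)$, and let $\mu$ be optimal with $\int\Phi\,d\mu=0$. By (3) and (4),

$$\int z\,d\mu=0,\qquad \int|z|\,d\mu\ge-\int y\,d\mu=\beta>0. \tag{5}$$

Take any line of $n^\perp$ as the direction $e_1$, and write $z=|z|e^{i\psi}$. Then

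$$0=\operatorname{Re}\int(z+\Phi)\,d\mu=\int|z|\,(2\cos\psi-1)(\cos\psi+1)\,d\mu .$$

Suppose every active mechanism with $z\ne0$ had $\cos\psi<\frac12$. The integrand would be nonpositive, which forces $z=-|z|$ almost everywhere. This contradicts (5). So some active mechanism has $z\ne0$ and $|\psi|\le\pi/3$. Its transverse axis is within $30^\circ$ of the chosen line.

It follows that the values of $z$ on the active mechanisms do not lie on one real line. The real-linear map $z$ therefore sends the span of the active mechanisms onto $\mathbb C$. This span contains $u(n)$, which is in the kernel of $z$. So the span has dimension at least three.

Now let $\delta$ be a stress increment with $\delta n=0$ and $\sigma+\delta\in K$. Write $\xi,\zeta$ for its components $y,z$, so that its transverse principal values are $\xi\pm|\zeta|$. We have

$$\delta:m=2\xi y+2\operatorname{Re}(\zeta\bar z). \tag{6}$$

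From $\delta:u(n)\le0$ we get $\xi\ge0$. Choose an active $m$ with $z\ne0$ and $\operatorname{Re}(\zeta\bar z)\ge\frac12|\zeta||z|$. Then (4) and (6) give $0\ge\delta:m\ge|z|(|\zeta|-2\xi)$, so $|\zeta|\le2\xi$.

*The charge.* If $n\notin Z$, the compact convex set $S(n)$ lies in an open half-plane of $L_n$ whose boundary passes through $0$. Since the graph is closed, the same half-plane works near $n$ in a local frame. A partition of unity then gives a continuous section $s$ of $L$ over $S^2\setminus Z$ with

$$\operatorname{Re}(\bar s(n)\,w)>0\qquad\text{for all } w\in S(n). \tag{7}$$

Such sections never vanish, and any two are joined by a segment of such sections.

Let $D\subset S^2$ be a closed domain with smooth boundary disjoint from $Z$. Extend $s|_{\partial D}$ over $D$ with finitely many zeros, and let the *charge* $q(D)$ be the sum of their indices. It depends on neither $s$ nor the extension. For a disc, it is the winding number of $s$ along $\partial D$ in a frame defined on $D$. If $D\cap Z=\emptyset$, then $q(D)=0$.

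Suppose disjoint domains $D_1,\dots,D_N$ contain $Z$ in the union of their interiors. The Poincaré–Hopf theorem for $L$ gives

$$\sum_i q(D_i)=c_1(L)[S^2]=4\chi(S^2)=8. \tag{8}$$

In particular, $Z\neq\emptyset$.

The antipodal map preserves the family $S(n)$. It reverses the orientations of both the base and the fibre, so $q(-D)=q(D)$. An isolated balanced axis $\pm n$ thus has a well-defined charge, that of a small disc about $n$.

The charges are stable. Suppose $\Gamma_k\to\Gamma$ in the Hausdorff metric within class (a). Then $H_k\to H$ locally uniformly on $E_5$, so limits of optimal measures are again optimal. The same $s$ therefore satisfies (7) on $\partial D$ for all large $k$, and $q(D)$ is unchanged. We have proved the following.

**Theorem 1.** *Every slip criterion of class (a) or (b) has a balanced axis. If $n$ is balanced and $\sigma$ carries $u(n)$, then:*

*(i) every line in $n^\perp$ is within $30^\circ$ of the transverse axis of a mechanism active at $\sigma$;*

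*(ii) three linearly independent mechanisms are active at $\sigma$;*

*(iii) every increment $\delta$ with $\delta n=0$ and $\sigma+\delta\in K$ lies in the circular cone $|\zeta|\le2\xi$.*

*The charges satisfy (8). If there are finitely many balanced axes, their charges sum to $4$. In class (a), each $q(D)$ is unchanged by small perturbations of $\Gamma$.*

Exact membership in $\Lambda$ is not needed for (i), (ii) and (8). Suppose only that the middle eigenvalue of each $m\in\Gamma$ is at least $-\eta$. Interlacing gives $y+|z|\ge-\eta$, hence $\int|z|\,d\mu\ge\beta-\eta H(u(n))$. So these conclusions persist whenever $\eta\max_nH(u(n))<\beta$.

**3.** We now construct criteria showing that Theorem 1 cannot be improved. Let $M$ be the compact three-manifold of ordered pairs $(a,b)$ of orthogonal axes, represented by unit vectors. Put

$$m(a,b)=a\otimes a-b\otimes b=(a+b)\odot(a-b).$$

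Up to scale, these are all the simple shears. Taking all of them as $\Gamma$ gives Tresca's criterion $\sigma_1-\sigma_3\le1$. For $b=e_1\cos\theta+e_2\sin\theta\in n^\perp$, the mechanism $m(n,b)$ has

$$y=-\tfrac12,\qquad z=-\tfrac12e^{2i\theta},\qquad \Phi=\tfrac12e^{4i\theta}. \tag{9}$$

*Prescribed charges.* Fix distinct axes $n_1,\dots,n_N\in\mathbb{RP}^2$ and integers $q_i$ with sum $4$. A cross field assigns to each axis $a$ an unordered pair $X(a)$ of orthogonal lines in $a^\perp$. Locally it is described by $e^{4i\theta}$.

There is a continuous cross field on $\mathbb{RP}^2\setminus\{n_1,\dots,n_N\}$ with winding number $q_i$ at $n_i$ (compare [15]). To obtain it, start with the meridians and parallels about $n_1$. This field has one singularity, with winding number $4$. Take a disc containing all the $n_i$ in its interior, with complex coordinate $w$. On its boundary the field is homotopic to

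$$\prod_i\Big(\frac{w-w_i}{|w-w_i|}\Big)^{q_i},$$

where $w_i$ is the coordinate of $n_i$. Use this product inside the disc, and the homotopy on a collar.

Let $\Gamma$ consist of all $m(a,b)$ with $b\in X(a)$, together with all $m(n_i,b)$, $b\perp n_i$. This set is compact. For $X(n)=\{b,b'\}$ we have

$$u(n)=\tfrac12m(n,b)+\tfrac12m(n,b'),$$

and the same holds at $n_i$ for any orthogonal pair. The tensors $u(n)$ span $E_5$ and sum to zero over any orthonormal basis. Hence they generate $E_5$ as a convex cone, and the criterion is of class (a).

The stress $n\otimes n$ belongs to $K$, because

$$(n\otimes n):m(a,b)=(a\cdot n)^2-(b\cdot n)^2\le1,$$

with equality only for $a=\pm n$. It therefore carries $u(n)$. For $n\ne n_i$ it has only two active mechanisms, and (9) gives $S(n)=\{\frac12e^{4i\theta}\}$, which is the cross field itself. At $n_i$, the uniform measure on the circle is optimal and shows that $0\in S(n_i)$.

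**Theorem 2.** *Any finite set of axes, with any integer charges of sum $4$, is the set of balanced axes and charges of a slip criterion of class (a).*

*Never more than three mechanisms.* For a smooth resistance $\tau>0$ on $M$, put $\Gamma_\tau=\{m(a,b)/\tau(a,b)\}$. We take $\tau=1+\varepsilon f$, with $f$ near

$$f_0(a,b)=\phi(a)+\phi(b),\qquad \phi(v)=v_1^6+v_2^6+v_3^6,$$

where $v_j$ are coordinates in fixed cubic axes.

*Step 1: the harmonics of $\phi$.* On the unit circle of $n^\perp$ write $v=\operatorname{Re}(\omega e^{-i\theta})$, with $\omega=e_1+ie_2$. Put $t=2\theta$ and $p_j=\omega_j^2$. Then

$$p_1+p_2+p_3=0,\qquad |p_j|=1-(n)_j^2,$$

where $(n)_j$ are the cubic coordinates of $n$. On this circle $\phi$ is a trigonometric polynomial in $t$ of degree at most three. The coefficients of $e^{-2it}$ and $e^{-3it}$ are

$$c_2=\tfrac{6}{64}\sum_j|p_j|\,p_j^2,\qquad c_3=\tfrac1{64}\sum_jp_j^3=\tfrac{3}{64}\,p_1p_2p_3 .$$

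Suppose $c_2=0$. The $p_j$ cannot all be real multiples of one complex number, since the nonzero terms of $c_2$ would then have the same argument. So they are the sides of a nondegenerate triangle. Let $A_j$ be the angle opposite $p_j$.

The imaginary part of $\bar p_1^{\,2}c_2=0$ gives $|p_2|^3\sin2A_3=|p_3|^3\sin2A_2$. By the law of sines,

$$\frac{\cos A_2}{\sin^2A_2}=\frac{\cos A_3}{\sin^2A_3}.$$

The function $\cos A/\sin^2A$ is strictly monotone on $(0,\pi)$, so $A_2=A_3$. By symmetry the triangle is equilateral. Thus

$$c_2=0\ \Longrightarrow\ n\text{ is a cube diagonal and } c_3\ne0. \tag{10}$$

*Step 2: reduction to a circle.* Take any sequences $\varepsilon_k\downarrow0$ and $f_k\to f_0$ in $C^\infty(M)$. Let $\sigma^k\in E_5$ lie on the yield surface of $\tau_k=1+\varepsilon_kf_k$. The active mechanisms correspond to the global maximum points on $M$ of

$$g_k=\sigma^k:m(a,b)-\varepsilon_kf_k,$$

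and the maximum value is $1$. Passing to a subsequence, $\sigma^k\to\sigma$, with eigenvalues $\sigma_1\ge\sigma_2\ge\sigma_3$ and $\sigma_1-\sigma_3=1$.

Suppose first that the eigenvalues are distinct. Then $\sigma:m$ has a unique maximum point. Its Hessian with respect to rotations about the principal axes is diagonal, with entries $-2(\sigma_2-\sigma_3)$, $-4(\sigma_1-\sigma_3)$, $-2(\sigma_1-\sigma_2)$. So the maximum is nondegenerate, and $g_k$ has just one maximum point for large $k$.

Otherwise we may assume $\sigma_2=\sigma_3$. Indeed, we can change the sign of the stresses and exchange $a$ with $b$, which preserves $f_0$. Choose eigenframes of $\sigma^k$ converging along a subsequence, and let $n$ be the limit of the first eigenvectors. In these frames,

$$\sigma^k:m=\alpha_kG+d_kG_1,\qquad G=a_1^2-b_1^2,\qquad G_1=a_2^2-a_3^2-b_2^2+b_3^2,$$

with $\alpha_k\to1$ and $0\le d_k\to0$. Put $\eta_k=\varepsilon_k+d_k$. Along a further subsequence,

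$$g_k/\alpha_k=G+\eta_kF_k,\qquad F_k\to F=(1-\kappa)G_1-\kappa f_0\quad\text{in } C^\infty,$$

for some $\kappa\in[0,1]$. Here $f_0$ is expressed in the limit frame.

The function $G$ attains its maximum $1$ exactly on the circle $a=n$. Near this circle use coordinates $(t,x)$, where $x=(a_2,a_3)$ with $a_1>0$, and $t$ is the fibre coordinate, equal to $2\theta$ at $x=0$. Since $G\le1-|x|^2$, its Hessian in $x$ is negative definite along the circle.

For large $k$, all maximum points of $g_k$ lie in a fixed thin tube on which $g_k$ is strictly concave in $x$. For each $t$ there is a unique maximizer $x_k(t)$. It solves $\partial_xG=-\eta_k\partial_xF_k$, so the implicit function theorem gives $x_k=O(\eta_k)$ in every $C^r$ norm. Because $G-1$ vanishes to second order at $x=0$,

$$\rho_k(t):=\frac{(G+\eta_kF_k)(t,x_k(t))-1}{\eta_k}\ \longrightarrow\ \rho(t):=F(t,0)\quad\text{in } C^\infty. \tag{11}$$

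The active mechanisms correspond bijectively to the global maximum points of $\rho_k$. The limit is

$$\rho(t)=-(1-\kappa)\cos t-\kappa\,\phi|_{n^\perp}+\text{const}.$$

It has degree at most three. It is not constant: this is clear if $\kappa=0$, and follows from (10) if $\kappa>0$.

*Step 3: counting.* If $\rho_k$ had four global maximum points, $\rho_k'$ would have at least eight zeros. If this happened for infinitely many $k$, then (11) and Rolle's theorem would give $\rho'$ at least eight zeros, counted with multiplicity. But a nonzero trigonometric polynomial of degree at most three has at most six.

The sequences were arbitrary. Hence there are a convex open neighbourhood $\mathcal U$ of $f_0$ in $C^\infty(M)$ and $\varepsilon_0>0$ such that at most three mechanisms are ever active when $f\in\mathcal U$ and $0<\varepsilon<\varepsilon_0$.

These mechanisms are linearly independent. To see this, identify $M$ with a submanifold of the sphere $|m|=\sqrt2$ in $E_5$, and extend $f$ to the sphere by a fixed continuous linear operator. After shrinking $\mathcal U$ and $\varepsilon_0$, the set $\Gamma_\tau$ lies on a hypersurface that is $C^2$-close to the sphere and hence strictly convex. No three of its points are collinear. The active ones lie in the hyperplane $\sigma:m=1$, which misses the origin, so they are independent. Consequently (3) has exactly one solution for every nonzero $e\in E_5$.

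*Step 4: the charges.* In Step 2, suppose that $\sigma^k$ carries $u(n^k)$, with $n^k\to n$. The limit stress carries $u(n)$ for Tresca's criterion, so it equals $n\otimes n-\frac13I$. Thus (11) applies.

Suppose also that the $n^k$ are balanced. By Theorem 1(i) and Step 3, there are exactly three active mechanisms, and their values of $\arg z$ differ by exactly $2\pi/3$. By (9), $\rho$ then has global maxima at three points $t_0+2\pi j/3$. The polynomial $\max\rho-\rho$ has three double zeros, so it is a nonzero multiple of $1-\cos3(t-t_0)$. This forces $\kappa>0$ and $c_2=0$. By (10), $n$ is a cube diagonal.

Fix eight small congruent discs centred at the diagonal directions. After shrinking $\mathcal U$ and $\varepsilon_0$ again, $Z$ lies in their interiors. For $f=f_0$, the rotations of the cube permute the discs transitively, so (8) gives each the charge $1$. Stability along segments in $\mathcal U$ extends this to all $f\in\mathcal U$.

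*Step 5: the constants.* Given at most three lines in a plane, some line makes an angle of at least $30^\circ$ with all of them. So the angle in Theorem 1(i) is optimal.

For (iii), let $\sigma^k$ carry $u(n^k)$, and fix $0<\lambda<2$. By (9), the active mechanisms have $y\to-\frac12$ and $|z|\to\frac12$. Take $\delta$ with $\delta n^k=0$, $\xi=1$ and $|\zeta|=\lambda$. Choose $\arg\zeta$ at distance at least $\pi/3$ from each active value of $\arg z$. By (6), every active $m$ satisfies

$$\delta:m\le2y+\lambda|z|\longrightarrow-1+\lambda/2<0 .$$

Since $\Gamma_{\tau_k}$ is compact, a small positive multiple of $\delta$ is an admissible increment for large $k$.

**Theorem 3.** *There is an open set of resistances in $C^\infty(M)$, with Tresca's resistance $\tau\equiv1$ in its closure, for which at most three mechanisms are active at any stress. The active mechanisms are linearly independent, so Taylor's problem (3) has a unique solution for every deviatoric strain rate. The balanced axes lie in four small neighbourhoods of the cube diagonals, each of charge $1$. None of the constants $30^\circ$, three and $2$ in Theorem 1(i)–(iii) can be improved.*

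**4.** What, then, is topological in Koiter's singularity? We first find how large the set $\Sigma$ of nonsmooth points of $\partial K$ must be.

Fix any unit vector $n$, and any traction $T$ interior to $Kn=\{\sigma n:\sigma\in K\}\subset\mathbb R^3$. Consider

$$V(T)=\max\{\sigma:u(n)\ :\ \sigma\in K,\ \sigma n=T\}.$$

The maximum is attained. Otherwise $K$ would have a recession direction $\delta\ne0$ with $\delta n=0$ and $\delta:u(n)\ge0$. In class (b), the choice of $\beta$ excludes this. In class (a), $\delta$ is a multiple of $I$, and $\delta n=0$ excludes it.

The function $V$ is concave, so it has a supergradient $-l$ at the interior point $T$. This says that $u(n)+l\odot n$ is an outward normal to $K$ at the maximizer. Its transverse components are $y=-\beta$ and $z=0$, so by (4) it is not in $\Lambda$. Therefore the maximizer belongs to $\Sigma$.

Thus the linear map $\sigma\mapsto\sigma n$ sends $\Sigma$ onto a set containing the interior of $Kn$, and $\mathcal H^3(\Sigma)>0$. In class (a), both $\Sigma$ and the shear part of the traction are unchanged by adding a pressure. So a linear image of $\Sigma\cap E_5$ contains a plane disc, and $\mathcal H^2(\Sigma\cap E_5)>0$. For Tresca's criterion, $\Sigma\cap E_5$ consists of the two surfaces $\{\pm(n\otimes n-\frac13I)\}$.

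**Theorem 4.** *For every slip criterion of class (a) or (b) and every plane, each interior admissible traction on that plane is produced by a singular point of the yield surface. Hence $\mathcal H^3(\Sigma)>0$, and in class (a) $\mathcal H^2(\Sigma\cap E_5)>0$. Tresca's criterion shows that these dimensions are optimal.*

We can now assess the count proposed in [10]. Take the *sectors* to be the connected components of $\partial K\setminus\Sigma$.

Tresca's surface has one sector. Its smooth deviatoric points are the rotations of an open interval of diagonal matrices, and they form a connected set. Now replace Tresca's $\Gamma$ by a sufficiently dense subset of $N$ points. These lie on a sphere, so each is an extreme point of their convex hull and defines a facet of $K\cap E_5$. This criterion has $N$ sectors, and it can be arbitrarily close to Tresca's.

So the number of sectors can equal no invariant that is stable under perturbation of the criterion, whether a Pontryagin number or any other. Theorem 3 shows in addition that nothing forces the fourfold and fivefold corners of crystals, even for generic smooth resistances.

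The proposal that Koiter's singularity has a topological origin is nevertheless correct for slip criteria. The relevant number is the first Chern number (8) on the sphere of strain axes, and it counts triple corners with their charges. Hardening can move these corners, merge them, or create them with opposite charges. As long as the material obeys a slip criterion of class (a) or (b), hardening cannot remove them all.
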